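\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newproof{proof}{Proof}

\begin{document}

\title{A short proof of the Bonamy--Przyby{\l}o theorem on the neighbour sum distinguishing index of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper edge colouring with positive integers is neighbour sum distinguishing if the two ends of each edge see different sums of colours. Bonamy and Przyby{\l}o proved that a planar graph with maximum degree $\Delta\geq 28$ and no isolated edge has such a colouring with the integers $1,2,\ldots,\Delta+1$. Their argument uses nine forbidden configurations and sixteen discharging rules. We give a self-contained proof of the same theorem with two configurations and one direct application of Euler's formula.
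\end{abstract}

\maketitle

\section{Introduction}

\emph{The degrees of a simple graph on two or more vertices cannot all be different.} They can usually be made different by multiplying edges, and Chartrand et al.~\cite{Chartrand} asked how large the multiplicities must be. Equivalently, one looks for an edge colouring $c:E\to\{1,2,\ldots,k\}$ of a graph $G=(V,E)$, with $k$ as small as possible, under which the \emph{weighted degrees}
$$d_c(v)=\sum_{e\ni v}c(e)$$
are pairwise distinct. Karo\'nski, {\L}uczak and Thomason~\cite{KLT} required this of adjacent vertices only. Their 1--2--3 Conjecture, that $k=3$ then suffices for every graph without isolated edges, was proved by Keusch~\cite{Keusch}.

Our subject is the same local problem for proper edge colourings. A proper edge colouring $c$ is \emph{neighbour sum distinguishing} (\emph{nsd}) if $d_c(u)\neq d_c(v)$ whenever $uv\in E$. For a graph without isolated edges, the least $k$ that allows an nsd colouring with $1,2,\ldots,k$ is the \emph{neighbour sum distinguishing index} $\chi'_\Sigma(G)$. It is at least $\Delta(G)$, and Flandrin et al.~\cite{Flandrin} expect that it is never much larger.

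\begin{conjecture}\label{conj}
Apart from $C_5$, every connected graph $G$ on at least three vertices has $\chi'_\Sigma(G)\leq\Delta(G)+2$.
\end{conjecture}

Przyby{\l}o~\cite{Przybylo} proved the general bound $\Delta+O(\Delta^{1/2})$. For planar graphs, Dong and Wang~\cite{DongWang} obtained $\max\{2\Delta+1,25\}$, and Wang, Chen and Wang~\cite{WCW} obtained $\max\{\Delta+10,25\}$. Bonamy and Przyby{\l}o~\cite{BP} then showed that $\Delta+1$ colours are enough for planar graphs with $\Delta\geq 28$, one fewer than Conjecture~\ref{conj} allows. This is the theorem we reprove. Hocquard and Przyby{\l}o~\cite{HP} later established the same bound for graphs with $\Delta\geq 6$ and maximum average degree less than $3$.

A weaker demand, introduced by Zhang, Liu and Wang~\cite{Zhang}, is that adjacent vertices see different sets of colours. For large $\Delta$ it can be met with $\Delta+300$ colours, as shown by Hatami~\cite{Hatami}, and even with $\Delta+19$, as shown by Joret and Lochet~\cite{JL}. Both proofs separate vertices of small degree from the others and begin by contracting the isolated edges of the subgraph these induce. Joret and Lochet recolour the edges between small vertices last. We use all three devices.

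The proof in~\cite{BP} bounds the number of low-degree neighbours that a vertex can have, degree by degree, and feeds these bounds into a discharging argument. We instead use planarity to find one vertex $y$ whose sum has to be separated from at most ten others, however large the degree of $y$ is. With so few sums to avoid, the edges at $y$ can be recoloured by elementary means.

From~\cite{BP} we keep the degree threshold $6$, the fact that vertices of degree at most $6$ induce a graph of maximum degree at most one, the comparison of sums at vertices of very different degrees, and the exchange of two colours at a vertex. Close relatives of our Configuration $(C_1)$ occur in~\cite{BP,HP}, and the one-edge recolouring in Case~1 below resembles the reductions of (C10) and (C11) in~\cite{HP}. Lemma~\ref{lem:euler} is a variant of the classical count behind the light edge theorems of Kotzig~\cite{Kotzig} and Borodin~\cite{Borodin}; see also~\cite{CW}. No result from these papers is assumed.

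\section{Main result}

\begin{theorem}[Bonamy and Przyby{\l}o~\cite{BP}]\label{thm:main}
If $G$ is a planar graph without isolated edges and $\Delta(G)\geq 28$, then $\chi'_\Sigma(G)\leq\Delta(G)+1$.
\end{theorem}

Fix $k\geq 28$. From now on the colours are $1,2,\ldots,k+1$. For the sake of induction we admit isolated edges, and an nsd colouring is not required to distinguish their ends. We show that every planar graph of maximum degree at most $k$ has an nsd colouring. Suppose not, and let $G=(V,E)$ be a counterexample with the fewest edges. Then $G$ has at least one edge and no isolated edge.

In a partial colouring $c$ of $G$, the sum $d_c(v)$ is taken over the coloured edges at $v$, while $d(v)$ is the degree of $v$ in $G$. An edge $uv$, coloured or not, is a \emph{conflict} if $d_c(u)=d_c(v)$. Two edges are \emph{adjacent} if they have exactly one common end. We use two facts throughout.
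\begin{itemize}
\item Colouring or uncolouring an edge $e$ changes the difference of the sums at the ends of an edge $f$ only if $f$ is adjacent to $e$. In that case at most one colour of $e$ makes $f$ a conflict.
\item If $\emptyset\neq D\subseteq E$, then $G-D$ has an nsd colouring; we say that we colour $G-D$ \emph{by minimality}. Every conflict of $G$ then has an end on an edge of $D$, since any other edge is a non-isolated edge of $G-D$.
\end{itemize}

\section{Forbidden Configurations}

An edge is \emph{light} if it is adjacent to at most $k/2$ edges. A vertex is \emph{small} if its degree is at most $6$, and \emph{big} otherwise. A \emph{cluster} is a component of the subgraph induced by the small vertices. Its \emph{neighbours} are the big vertices adjacent to it. A cluster is \emph{thin} if it has at most two neighbours, and \emph{thick} otherwise. Two big vertices are \emph{linked} if they are adjacent or are the two neighbours of a thin cluster. The configurations are as follows.
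\begin{enumerate}
\item $(C_1)$ consists of two adjacent light edges.
\item $(C_2)$ is a big vertex that is linked to at most five vertices and adjacent to at most five thick clusters.
\end{enumerate}

To exclude them we need a lemma and an observation.

\begin{lemma}\label{lem:light}
Let $L$ be a set of light edges. A proper colouring of $G-L$ in which every conflict of $G$ is adjacent to an edge of $L$ extends to an nsd colouring of $G$.
\end{lemma}

\begin{proof}
Colour the edges of $L$ one at a time. When $e$ is coloured, each edge $f$ adjacent to $e$ rules out at most two colours: its own, and the one that would make $f$ a conflict. At most $k$ colours are ruled out, so one remains. This step removes all conflicts adjacent to $e$ and creates no new ones. Hence no conflict is left at the end.~$\blacksquare$
\end{proof}

\begin{observation}\label{obs:swap}
Let $D$ be a set of $t\geq 7$ edges. Suppose that each $e\in D$ has a set $F(e)$ of at most two forbidden values, and that no value is forbidden for more than five edges. Then any $t$ distinct colours can be assigned bijectively to $D$ so that no edge receives a forbidden value.
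\end{observation}

\begin{proof}
Take a bijection with the fewest violations, and suppose that $e$ has a colour $a\in F(e)$. There are at least six other edges. At most one of them has its colour in $F(e)$, and $a$ is forbidden for at most four of them. Exchanging colours between $e$ and an edge of neither kind reduces the number of violations.~$\blacksquare$
\end{proof}

\begin{lemma}\label{lem:config}
Neither $(C_1)$ nor $(C_2)$ occurs in $G$.
\end{lemma}

We prove this in two claims.

\begin{claim}\label{cl:1}
Configuration $(C_1)$ does not occur in $G$.
\end{claim}

\begin{proof}
Let $e$ and $f$ be adjacent light edges, and colour $G-\{e,f\}$ by minimality. Every conflict is adjacent to $e$ or to $f$, even if it is one of these two edges. By Lemma~\ref{lem:light}, $G$ has an nsd colouring, a contradiction.~$\blacksquare$
\end{proof}

Every edge between small vertices is light. By Claim~\ref{cl:1}, a cluster is therefore either a single vertex or a \emph{pair} of adjacent vertices. A single vertex is a thin cluster exactly when its degree is at most $2$, and the vertices of a thin pair have degree at most $3$.

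Let $M$ be the matching formed by the edges inside pairs. Call a conflict \emph{harmless} if it is adjacent to an edge of $M$, and \emph{harmful} otherwise. Uncolouring $M$ creates only harmless conflicts. If $vw\in M$, then $vw$ is the only edge at $v$ or $w$ that can be a harmful conflict. By Lemma~\ref{lem:light}, a proper colouring of $G-M$ without harmful conflicts gives a contradiction.

\begin{claim}\label{cl:2}
Configuration $(C_2)$ does not occur in $G$.
\end{claim}

\begin{proof}
Let $y$ be a vertex as in $(C_2)$. It has at most five big neighbours, hence at least two small ones. By Claim~\ref{cl:1}, some edge from $y$ to a small vertex is not light, so $d(y)+4>k/2$. As $k\geq 28$, it follows that
$$d(y)\geq 11\qquad\text{and}\qquad 1+2+\cdots+(d(y)-1)>2d(y)+8\geq k+1.$$
Thus, once the edges at $y$ are properly coloured, $y$ has a larger sum than each of its neighbours of degree at most $2$. A harmful conflict at $y$ must then join $y$ to the set $R$ consisting of its big neighbours and of those of its neighbours that form one-vertex thick clusters.

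Let $D$ be the set of edges from $y$ to thin clusters, and let $t=|D|$. We have
\begin{equation}\label{eq:20}
(d(y)-t)+|R|\leq 20.
\end{equation}
Indeed, each of the at most ten big vertices and thick clusters adjacent to $y$ contributes at most $2$ to the left side. A single vertex contributes one edge and one member of $R$, and a pair contributes at most two edges and no member of $R$.

\medskip
\noindent\textbf{Case 1: $t\leq 6$.}
If $t\geq 1$, choose any edge $yv\in D$. If $t=0$, then $y$ is adjacent to a pair, because $d(y)\geq 11$; choose a neighbour $v$ of $y$ in that pair. Colour $G-yv$ by minimality and uncolour $M$. Every harmful conflict is now at $y$ or at $v$, and it remains to colour $yv$.

To keep the colouring proper at $y$ and avoid conflicts between $y$ and $R$, we exclude at most $d(y)-1+|R|\leq 19+t$ colours, by~(\ref{eq:20}). If $v$ lies in a pair, we also exclude the colours of the $d(v)-2$ coloured edges at $v$, and at most one more colour so that the edge of $M$ at $v$ is not a conflict. Otherwise $v$ has at most one edge besides $yv$, and this edge excludes at most two colours. So $v$ accounts for at most five colours, and for at most two if its cluster is thin. In total we exclude at most $19+5$ colours if $t=0$, and at most $25+2$ if $t\geq 1$. Any remaining colour gives a proper colouring of $G-M$ without harmful conflicts, a contradiction.

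\medskip
\noindent\textbf{Case 2: $t\geq 7$.}
Colour $G-D$ by minimality and uncolour $M$. Every harmful conflict has an end at $y$ or in a thin cluster adjacent to $y$, and only the sums at these vertices will change. We first choose the set of colours for $D$, then distribute it, and finally adjust the pairs.

\smallskip
\emph{Choosing the colours.}
Let $a_1<\cdots<a_n$ be the colours missing at $y$, so that $n=k+1-(d(y)-t)$. Then $n>t$, and $n>|R|$ by~(\ref{eq:20}). The $t$-element sets of these colours have at least $n$ different sums. Indeed, omitting one element from $\{a_1,\ldots,a_{t+1}\}$ gives $t+1$ sums, and the sets $\{a_2,\ldots,a_t,a_j\}$ with $j>t+1$ give $n-t-1$ larger ones. Hence there is a set $A$ of $t$ missing colours which, placed on $D$ in any order, leaves no conflict between $y$ and $R$.

\smallskip
\emph{Distributing them.}
For each thin cluster $C$ adjacent to $y$, select one edge $e_C$ from $y$ to $C$. If $C$ has a second neighbour $z$, let $B_C$ be the set of colours of the edges from $z$ to $C$; otherwise let $B_C=\emptyset$. Put
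$$F(e_C)=\begin{cases}
\{b,\ d_c(z)-b\} & \text{if $C$ is a single vertex and $B_C=\{b\}$,}\\
B_C & \text{otherwise,}
\end{cases}$$
and put $F(e)=\emptyset$ for the other edges of $D$. Clusters with the same second neighbour $z$ receive disjoint sets. This is because the colours at $z$ are distinct, and no two of them add up to $d_c(z)$, there being at least seven. Every such $z$ is linked to $y$, so no value lies in more than five of the sets.

Use Observation~\ref{obs:swap} to place $A$ on $D$. If a thin cluster adjacent to $y$ is a single vertex $v$, then the colouring is proper at $v$, and no edge at $v$ is a conflict.

\smallskip
\emph{Adjusting the pairs.}
Let $C=\{v,w\}$ be a thin pair adjacent to $y$, with second neighbour $z$ if there is one. The colour $\alpha$ of $e_C$ is not in $B_C$. We must make the colouring proper at $v$ and $w$, with $d_c(v)\neq d_c(w)$. We only exchange the colours of $yv$ and $yw$, or those of $zv$ and $zw$. This does not change the set of colours at any vertex outside $C$, so the pairs can be treated independently.
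\begin{itemize}
\item Suppose that the edges leaving $C$ have pairwise distinct colours. Then the colouring is proper at $v$ and $w$, and stays so after an exchange. If $d_c(v)=d_c(w)$, at least three edges leave $C$. So one of $y,z$ is adjacent to both $v$ and $w$, and the exchange at that vertex makes the two sums different.
\item Otherwise there is a second edge from $y$ to $C$, and its colour $\beta$ lies in $B_C$, say $\beta=c(zv)$. Give $\alpha$ to $yv$ and $\beta$ to $yw$. The edge $zw$, if it exists, has neither of these colours. So the colouring is proper at $v$ and $w$, and $d_c(v)=\alpha+\beta$ differs from $d_c(w)$, which is $\beta$ or $\beta+c(zw)$.
\end{itemize}
We have obtained a proper colouring of $G-M$ without harmful conflicts, a contradiction. This proves the claim, and with it Lemma~\ref{lem:config}.~$\blacksquare$
\end{proof}

\section{The graph $G$ is not planar}

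It remains to show that planarity forces $(C_2)$ to occur. For a vertex $v$ and a vertex set $S$ of a graph, let $d_S(v)$ be the number of neighbours of $v$ in $S$.

\subsection{Euler's formula}

\begin{lemma}\label{lem:euler}
Let the vertex set of a simple planar graph $H$ be partitioned into $X$ and $Y\neq\emptyset$. Suppose that $X$ is independent and that its vertices have degree at least $3$. Then some $y\in Y$ has $d_X(y)\leq 5$ and $d_Y(y)\leq 5$.
\end{lemma}

\begin{proof}
By passing to a component that meets $Y$, we may assume that $H$ is connected. We may also assume that it has at least three vertices. Fix a plane embedding, and let $d(f)\geq 3$ be the length of the boundary walk of a face $f$. A \emph{corner} at a vertex consists of an edge at that vertex and the next edge in clockwise order. Each corner belongs to one face, and $f$ has $d(f)$ corners. Mark a corner if it lies at a vertex of $Y$ and both its edges lead to $X$.

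At a vertex $y\in Y$, at most $d_Y(y)$ of the edges to $X$ are followed by an edge to $Y$. So at least $\max\{d_X(y)-d_Y(y),0\}$ corners at $y$ are marked. A triangular face has no marked corner, since $X$ is independent. A longer face $f$ has at most $d(f)/2\leq 2d(f)-6$ marked corners, since no two consecutive corners of its boundary walk are marked. Therefore
$$\sum_f(2d(f)-6)\geq\sum_{y\in Y}\max\{d_X(y)-d_Y(y),0\}.$$
The assumptions on $X$ also give
$$\sum_{x\in X}(d_H(x)-6)\geq-\sum_{x\in X}d_H(x)=-\sum_{y\in Y}d_X(y).$$
By Euler's formula and these two inequalities,
\begin{align*}
-12&=\sum_{y\in Y}\bigl(d_X(y)+d_Y(y)-6\bigr)+\sum_{x\in X}(d_H(x)-6)+\sum_f(2d(f)-6)\\
&\geq\sum_{y\in Y}\bigl(\max\{d_X(y),d_Y(y)\}-6\bigr).
\end{align*}
Some term of the last sum is negative, as required.~$\blacksquare$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $Y$ be the set of big vertices of $G$. It is nonempty, since $G$ has two adjacent edges and, by Claim~\ref{cl:1}, they are not both light. Contract each thick cluster to a vertex, and let $X$ be the set of vertices so obtained. Contract each thin cluster into one of its neighbours, or delete it if it has none. Discard loops and keep one edge from each set of parallel edges.

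The resulting graph $H$ is a minor of $G$, hence planar, and its vertex set is $X\cup Y$. The set $X$ is independent, and its vertices have degree at least $3$. Two vertices of $Y$ are adjacent in $H$ exactly when they are linked in $G$. Lemma~\ref{lem:euler} thus yields a big vertex of $G$ that is linked to at most five vertices and adjacent to at most five thick clusters. This is $(C_2)$, contrary to Lemma~\ref{lem:config}.

So every planar graph of maximum degree at most $k$ has an nsd colouring with $1,2,\ldots,k+1$. Taking $k$ equal to the maximum degree gives Theorem~\ref{thm:main}.~$\blacksquare$

\end{document}
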